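\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{H}}
\newcommand{\ldim}{\underline{\dim}_{M}\,}
\newcommand{\udim}{\overline{\dim}_{M}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the dimension bound for convex restrictions
of generic H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification:} Primary: 26A15;
Secondary: 26A51, 28A78.
\newline\indent{\it Keywords:} convex restrictions, H\"older spaces,
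Baire category, Hausdorff and Minkowski dimension.}}

\begin{abstract}
Let $0\le\alpha<2$ and let $f$ be a generic element of the H\"older class
$C_1^\alpha[0,1]$. Buczolich proved that every set $A$ on which $f$ is convex
or concave satisfies $\dimh A\le\ldim A\le\max\{0,\alpha-1\}$.
We give a one-page proof. It uses one perturbation for all $\alpha$, does not
pass through monotone restrictions, and replaces the quantitative stability
estimates by compactness. It also applies to divided differences of any order.
We then give short proofs of the two theorems of Buczolich which show that the
bound is sharp, and that it fails for the upper Minkowski dimension.
\end{abstract}

\section{Introduction}

J.-P. Kahane and Y. Katznelson studied in \cite{KK} the size of the sets on
which a continuous function has some additional regularity. Among other things,
they constructed a continuous function which is monotone only on sets of
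Hausdorff dimension zero. By earlier work of P. Humke and M. Laczkovich
\cite{HL}, this behaviour is generic in the sense of Baire category.
For generic H\"older functions, O. Angel, R. Balka, A. M\'ath\'e and Y. Peres
\cite{ABMP} found the sharp dimension bounds for restrictions of bounded
variation and for restrictions with a better H\"older exponent.

The corresponding question for convexity was settled by Z. Buczolich.
We write $\dimh$, $\ldim$ and $\udim$ for the Hausdorff, lower Minkowski and
upper Minkowski dimensions; the function spaces are defined in
Section~\ref{s:not}. The main theorem of \cite{B} (Theorem 10 in the arXiv
version, whose numbering we use) is the following:

\smallskip
{\it If $0\le\alpha<2$, then a generic $f\in C_1^\alpha[0,1]$ can be convex or
concave only on sets $A$ with $\dimh A\le\ldim A\le\max\{0,\alpha-1\}$.}
\smallskip

The only proof known to us is the one in \cite{B}, which has four parts.
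A construction gives a bound for monotone restrictions (Theorem 2).
Genericity is transferred from derivatives to primitives (Theorem 8).
A set on which $f$ is convex is converted into a set, of no smaller dimension,
on which $f'$ is monotone (Lemma 9). These three parts cover $\alpha\ge1$,
and a second construction covers $\alpha<1$. In both constructions the
estimates are carried over by hand to balls of explicitly chosen radii.

Our goal is a direct proof, given as Theorem~\ref{t:main} in
Section~\ref{s:upper}. It rests on three observations.
First, being convex on some $\delta$-separated set of $N$ points is a closed
condition on $f$, so no radii or error terms are needed.
Second, a set on which a function is convex has at most two points in any
interval where the function is strictly concave. For the approximating
functions this count does all the work, for every $\alpha$, and the derivative
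of the generic function plays no role.
Third, $C_1^\alpha[0,1]$ is a convex set, so we can perturb by taking convex
combinations with one fixed sequence of its elements, without keeping track
of H\"older constants.
In Theorem~\ref{t:k} we note that the same proof handles divided differences of
every order $k$. The case $k=1$ is the monotone theorem of \cite{B}; the cases
$k\ge3$ are not contained in that paper.

In Section~\ref{s:large} we reprove the two complementary results of \cite{B}.
By Theorem~\ref{t:upper} (Theorem 6 there), the generic function is convex on
some set of upper Minkowski dimension one. This result has the longest proof in
\cite{B}. Here it follows from a $G_\delta$ condition which every smooth
function satisfies. Theorem~\ref{t:sharp} (Theorem 7 there) shows that the
value $\alpha-1$ cannot be lowered. We do not discuss the non-generic examples
announced at the end of \cite{B}, which are the subject of \cite{B2}.

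Several ingredients are borrowed. Separated sets and asymmetric sawtooth
functions appear in \cite[Sections 1.1 and 4.2]{KK}. Our sawtooth has
essentially the proportions of the one in \cite[Theorem 2]{B}, and a primitive
of a sawtooth is used in \cite{B} to force piecewise concavity when
$\alpha<1$. Proving closedness by compactness is a classical device, familiar
from the category proof of the existence of nowhere differentiable functions.
The large sets of Section~\ref{s:large} are contact sets with the convex
envelope, as in \cite{B} and \cite{B3}. Measuring such a set by its supporting
slopes is the one-dimensional form of the Alexandrov--Bakelman--Pucci argument.

\section{Notation and preliminary results}\label{s:not}

Let $\alpha\ge0$ and $r=\lfloor\alpha\rfloor$. For $f\in C^r[0,1]$ write
\[
\|f\|=\max_{0\le j\le r}\ \max_{[0,1]}|f^{(j)}|,\qquad
L_\alpha(f)=\sup_{x\ne y}\frac{|f^{(r)}(x)-f^{(r)}(y)|}{|x-y|^{\alpha-r}}.
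\]
The classes $C^\alpha[0,1]$ and $C_1^\alpha[0,1]$ consist of those
$f\in C^r[0,1]$ for which $L_\alpha(f)<\infty$ and $L_\alpha(f)\le1$,
respectively.

Throughout, $X_\alpha$ stands for $C_1^\alpha[0,1]$ with the metric $\|f-g\|$.
When $\alpha$ is an integer, $X_\alpha$ may also be taken to be the whole of
$C^\alpha[0,1]$, as in \cite{B}; our proofs cover both choices.
In every case $X_\alpha$ is a closed convex subset of $C^r[0,1]$, invariant
under $f\mapsto-f$. In particular, Baire's theorem applies in $X_\alpha$.

A function $f$ is \emph{convex on} $A$ if
\begin{equation}\label{e:convex}
\frac{f(y)-f(x)}{y-x}\le\frac{f(z)-f(y)}{z-y}
\qquad\text{for all }x<y<z\text{ in }A,
\end{equation}
and \emph{concave on} $A$ if $-f$ is convex on $A$.

A set is \emph{$\delta$-separated} if any two of its points are at distance at
least $\delta$. For non-empty $A\subset[0,1]$ let $N_\delta(A)$ be the largest
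cardinality of a $\delta$-separated subset of $A$. Then
\[
\ldim A=\liminf_{\delta\to0+}\frac{\log N_\delta(A)}{\log(1/\delta)},\qquad
\udim A=\limsup_{\delta\to0+}\frac{\log N_\delta(A)}{\log(1/\delta)},
\]
and $\dimh A\le\ldim A\le\udim A\le1$; see \cite[Chapter 3]{F}.

\begin{lemma}\label{l:smooth}
The $C^\infty$ functions in $X_\alpha$ form a dense subset of $X_\alpha$.
\end{lemma}

\begin{proof}
Extend $f\in X_\alpha$ to a $C^r$ function on $\R$ whose $r$th derivative is
constant on $(-\infty,0]$ and on $[1,\infty)$. Convolve it with a smooth
probability density supported in $[-\eta,\eta]$. Neither operation increases
$L_\alpha$, and the result tends to $f$ in $C^r[0,1]$ as $\eta\to0$.
\end{proof}

We denote $s$-dimensional Hausdorff measure by $\cH^s$. The following theorem
of Besicovitch (see \cite[Theorem 4.10]{F}) is needed only at the end of the
last proof, to pass from a lower bound on a dimension to equality.

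\begin{proposition}\label{p:bes}
If $s>0$ and $F\subset\R$ is a compact set with $\cH^s(F)>0$, then $F$ has a
compact subset $A$ with $0<\cH^s(A)<\infty$.
\end{proposition}

\section{Results about arbitrary convex or monotone restrictions}
\label{s:upper}

\begin{theorem}\label{t:main}
Let $0\le\alpha<2$. Then $X_\alpha$ has a dense $G_\delta$ subset $\cG$ with
the following property: whenever $f\in\cG$ is convex or concave on a set
$A\subset[0,1]$,
\[
\dimh A\le\ldim A\le\max\{0,\alpha-1\}.
\]
\end{theorem}

\begin{proof}
Put $\beta=\max\{0,\alpha-1\}$. For $\ell=1,2,\dots$ put
$\delta_\ell=2^{-\ell}$ and $n_\ell=\lceil\ell\,2^{\beta\ell}\rceil$, and let
$\cG_\ell$ be the set of $f\in X_\alpha$ which are convex on no
$\delta_\ell$-separated set of $3n_\ell+1$ points. Let
\[
\cG^+=\bigcap_{m\ge1}\ \bigcup_{\ell\ge m}\cG_\ell .
\]
If $f\in\cG^+$ is convex on $A$, then $N_{\delta_\ell}(A)\le3n_\ell$ for
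infinitely many $\ell$, so $\ldim A\le\beta$. It therefore suffices to show
that each $\bigcup_{\ell\ge m}\cG_\ell$ is open and dense, and to take
$\cG=\cG^+\cap(-\cG^+)$.

\smallskip
\emph{Openness.} Let $f_i\to f$, where each $f_i$ is convex on a
$\delta_\ell$-separated set of $3n_\ell+1$ points. Along a subsequence these
points, listed in increasing order, converge. The limits are again
$\delta_\ell$-separated, and \eqref{e:convex} passes to the limit because
$f_i\to f$ uniformly. Thus the complement of $\cG_\ell$ is closed.

\smallskip
\emph{Density.} Fix a smooth $h\in X_\alpha$ and $0<\eps<1$. Since $\beta<1$,
we can choose $\ell\ge m$ so large that $\delta=\delta_\ell$ and $n=n_\ell$
satisfy $n\delta<1$, and also $\eps\ell>\max|h''|$. Let $v$ be the continuous
$1/n$-periodic function with
\begin{equation}\label{e:saw}
v(x)=\delta^\beta\min\{x/\delta,\ 1-nx\}\qquad(0\le x\le1/n).
\end{equation}
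Its values lie in $[0,\delta^\beta]$ and its slopes are at most
$\delta^{\beta-1}$ in absolute value. Hence
\begin{equation}\label{e:holder}
|v(x)-v(y)|\le\delta^\beta\min\{1,\,|x-y|/\delta\}\le|x-y|^\beta
\qquad(x\ne y).
\end{equation}
The function $w(x)=\int_0^xv$ has $\|w\|\le1$ and belongs to $X_\alpha$.
For $\alpha\ge1$ the latter is \eqref{e:holder}, and for $\alpha<1$ it holds
because $w$ is $1$-Lipschitz. As $X_\alpha$ is convex,
\[
g=(1-\eps)h+\eps w\in X_\alpha,\qquad\|g-h\|\le\eps(1+\|h\|).
\]

Now cover $[0,1]$ by the intervals
\[
I_j=\Big[\frac jn,\ \frac jn+\delta\Big),\qquad
J_j=\Big[\frac jn+\delta,\ \frac{j+1}n\Big],\qquad j=0,\dots,n-1.
\]
Inside $J_j$ we have $w''=-n\delta^\beta\le-\ell$, so
$g''\le\max|h''|-\eps\ell<0$, and $g$ is strictly concave on $J_j$.
A $\delta$-separated set on which $g$ is convex therefore has at most two
points in each $J_j$, and it has at most one in each $I_j$. This makes at most
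$3n$ points, so $g\in\cG_\ell$. Since $\eps$ was arbitrary,
Lemma~\ref{l:smooth} shows that $\bigcup_{\ell\ge m}\cG_\ell$ is dense.
\end{proof}

The order of the divided differences matters very little in this argument.
Call $f$ \emph{$k$-convex on} $A$ if
\[
f[x_0,\dots,x_k]=\sum_{i=0}^k\frac{f(x_i)}{\prod_{j\ne i}(x_i-x_j)}\ge0
\qquad\text{for all }x_0<\dots<x_k\text{ in }A.
\]
Thus $1$-convex means non-decreasing, and $2$-convex means convex.

\begin{theorem}\label{t:k}
Let $k\ge1$ be an integer and $0\le\alpha<k$. For all $f$ in a dense $G_\delta$
subset of $X_\alpha$, every set $A\subset[0,1]$ on which $f$ or $-f$ is
$k$-convex satisfies $\ldim A\le\max\{0,\alpha-k+1\}$.
\end{theorem}

\begin{proof}
Repeat the preceding proof with $\beta=\max\{0,\alpha-k+1\}$, with $k$-convexity
in place of convexity, and with $(k+1)n_\ell$ in place of $3n_\ell$.
The dimension estimate and the proof of openness are unchanged.

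For density, require $\eps\ell>\max|h^{(k)}|$, and obtain $w$ by integrating
the function $v$ of \eqref{e:saw} $k-1$ times from $0$. Again $\|w\|\le1$ and
$w\in X_\alpha$: if $r=k-1$ use \eqref{e:holder}, and if $r<k-1$ use that
$w^{(r)}$ is $1$-Lipschitz. The restriction of $g$ to $J_j$ is smooth, with
$g^{(k)}<0$. For $x_0<\dots<x_k$ in $J_j$, the mean value theorem for divided
differences gives $\xi\in(x_0,x_k)$ with
$g[x_0,\dots,x_k]=g^{(k)}(\xi)/k!<0$. So a $\delta$-separated set on which $g$
is $k$-convex has at most $k$ points in each $J_j$ and at most one in each
$I_j$. Hence $g\in\cG_\ell$.
\end{proof}

\section{Results about large convex restrictions}\label{s:large}

Let $f\in C[0,1]$ and $I=[a,b]\subset[0,1]$, $a<b$. For $t\in\R$ let $M_I(f,t)$
be the non-empty compact set of points of $I$ at which $f(x)-tx$ attains its
minimum over $I$. Let $A_I(f)$ be the closure of $\bigcup_{t\in\R}M_I(f,t)$.
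We say that $f$ \emph{dips on} $I$ if
\[
f\Big(\frac{a+b}2\Big)<\frac{f(a)+f(b)}2 .
\]

\begin{lemma}\label{l:contact}
Let $f\in C[0,1]$.
\begin{itemize}
\item[(i)] The function $f$ is convex on $A_I(f)$.
\item[(ii)] If $f$ is not concave on $[0,1]$, then it dips on some interval
with rational endpoints.
\item[(iii)] If $f\in C^1[0,1]$ dips on $I$, then there is an interval $T$ of
length $0<|T|<\infty$ such that $f'=t$ on $M_I(f,t)$ for every $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x<y<z$ lie in $I$ and $y\in M_I(f,t)$, then the left side of
\eqref{e:convex} is at most $t$ and the right side is at least $t$.
By continuity, \eqref{e:convex} extends to the closure.

(ii) Otherwise $f$ is midpoint concave by continuity, and hence concave.

(iii) If $t=(f(b)-f(a))/(b-a)$, then $f(x)-tx$ is strictly smaller at the
midpoint of $I$ than at both endpoints. This remains true for all $t$ in a
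small interval $T$ around that value. For such $t$ the minimum is attained only
at interior points, where the derivative $f'-t$ vanishes.
\end{proof}

\begin{theorem}\label{t:upper}
Let $0\le\alpha<2$. Every $f$ in a suitable dense $G_\delta$ subset of
$X_\alpha$ is convex on a closed set $A\subset[0,1]$ with $\udim A=1$.
\end{theorem}

\begin{proof}
Fix an interval $I$. For $n\ge2$ put $\rho_n=1/(n\log n)$, and let $\cU_{I,n}$
be the set of $f\in X_\alpha$ for which there are $t_1,\dots,t_n\in\R$ with
\begin{equation}\label{e:far}
\dist\big(M_I(f,t_i),M_I(f,t_j)\big)>\rho_n\qquad(i\ne j).
\end{equation}
If $f_p\to f$ uniformly and $x_p\in M_I(f_p,t)$, then every limit point of
$(x_p)$ lies in $M_I(f,t)$. By compactness of $I$ it follows that, for fixed
$t_i$ and $t_j$, the functions violating \eqref{e:far} form a closed set.
Hence $\cU_{I,n}$ is open. Therefore
\[
\cE_I=\{f\in X_\alpha:f\text{ does not dip on }I\}\ \cup\
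\bigcap_{m\ge2}\ \bigcup_{n\ge m}\cU_{I,n}
\]
is the union of a closed set and a $G_\delta$ set, and so is $G_\delta$.

We claim that $\cE_I$ contains every smooth $h\in X_\alpha$. Suppose that $h$
dips on $I$, and take $T$ from Lemma~\ref{l:contact}(iii). Choose
$t_1,\dots,t_n\in T$ which are $|T|/n$-separated. If $i\ne j$,
$x\in M_I(h,t_i)$ and $y\in M_I(h,t_j)$, then
\[
\frac{|T|}n\le|t_i-t_j|=|h'(x)-h'(y)|\le\max|h''|\cdot|x-y|.
\]
Thus $h\in\cU_{I,n}$ as soon as $|T|\log n>\max|h''|$. This proves the claim,
and $\cE_I$ is dense by Lemma~\ref{l:smooth}.

Intersect the set $\cG$ of Theorem~\ref{t:main} with the sets $\cE_I$ for all
$I$ with rational endpoints. The result is a dense $G_\delta$ set; let $f$
belong to it. By Theorem~\ref{t:main}, $f$ is not concave on $[0,1]$, so by
Lemma~\ref{l:contact}(ii) it dips on one of these intervals $I$. Then
$f\in\cU_{I,n}$ for infinitely many $n$, and for these $n$ the closed set
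$A=A_I(f)$ satisfies $N_{\rho_n}(A)\ge n$. Hence $\udim A=1$, and $f$ is convex
on $A$ by Lemma~\ref{l:contact}(i).
\end{proof}

\begin{theorem}\label{t:sharp}
Let $1<\alpha\le2$. Every $f\in C^\alpha[0,1]$ is convex or concave on some
closed set $A\subset[0,1]$ with $\dimh A=\alpha-1$.
\end{theorem}

\begin{proof}
If $f$ is concave on $[0,1]$, put $F=[0,1]$. Otherwise Lemma~\ref{l:contact}
gives intervals $I$ and $T$ such that $f$ is convex on $F=A_I(f)$ and
$T\subset f'(F)$. There is $C>0$ with $|f'(x)-f'(y)|\le C|x-y|^{\alpha-1}$ on
$[0,1]$, so every countable cover of $F$ by sets $V_j\subset[0,1]$ satisfies
\[
0<|T|\le\sum_j\diam f'(V_j)\le C\sum_j(\diam V_j)^{\alpha-1}.
\]
In both cases $\cH^{\alpha-1}(F)>0$, and Proposition~\ref{p:bes} provides the
required set $A\subset F$.
\end{proof}

\end{document}
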